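# The exact range of two finiteness theorems for the cohomology of solvable groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorensen proved two finiteness theorems for the cohomology of groups in a class $\mathcal U$ of solvable groups of finite rank, one for torsion-free coefficients and one for Černikov coefficients. We prove finiteness criteria valid for every virtually solvable group of finite abelian section rank. On $\mathcal U$ they exclude only finitely many characters in each degree, and they improve "Černikov" to "finite" at every prime of the spectrum. We then determine exactly which groups satisfy each of the two theorems.

## 1. Introduction

Throughout, $G$ is a virtually solvable group of *finite rank*, meaning finite abelian section rank, and $T$ is its largest normal torsion subgroup. Finite *Prüfer rank* is the stronger condition that all finitely generated subgroups need boundedly many generators. The spectrum $\operatorname{spec}G$ is the set of primes $p$ for which $G$ has a section $\mathbb Z_{p^\infty}$. A group is *$\pi$-spectral* if its spectrum lies in $\pi$. A *torsion-free module* is always assumed to have finite rank as an abelian group.

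### 1.1 Known results

Consider the following properties of $G$.

**(A$_\pi$)** If $A$ is a torsion-free module with no nonzero $\pi$-spectral submodule, then $H^n(G,A)$ and $H_n(G,A)$ are finite for all $n$.

**(B)** Let $\pi=\operatorname{spec}G$. If $A$ is a Černikov module, no infinite submodule of which is a quotient of a $\pi$-spectral torsion-free module, then $H^n(G,A)$ is Černikov for all $n$.

Let $\pi=\operatorname{spec}G$. Kropholler and Lorensen [KL1] proved (A$_\pi$) for virtually torsion-free solvable $G$. Lorensen [Lo, Theorems A and B] proved (A$_\pi$) and (B) for the class $\mathcal U$. This consists of the solvable $G$ having a nilpotent normal subgroup $N$ such that:

- $G/N$ is finitely generated and virtually abelian;
- the torsion subgroup of $N$ has a finite $G$-invariant, $N$-central series whose infinite factors are quotients of $\pi$-spectral torsion-free $\mathbb Z[G/N]$-modules.

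He also gave a group outside $\mathcal U$ for which both properties fail. Later, [KL2] identified the minimax groups in $\mathcal U$ as the quotients of virtually torsion-free solvable minimax groups with the same spectrum. These are the best results on (A$_\pi$) and (B) that I know. For coefficients in a field of characteristic zero, see [Ka] and [GLP].

### 1.2 Weights

A statement holds *for small $H$* if it holds for all finite-index subgroups $H$ of some fixed finite-index subgroup of $G$. We write $T_H=T\cap H$ and $\bar H=H/T_H$. Fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$.

A *character* is a homomorphism from a finite-index subgroup of $G$ to $\overline{\mathbb Q}^\times$ or $\overline{\mathbb Q}_p^\times$. Two characters are identified if they agree on a finite-index subgroup.

A character is *arithmetic* if it has a representative $\chi:H\to K^\times$ with $K$ a number field. Then $\chi(H)$ is finitely generated, because $K^\times$ is the product of a finite group and a free abelian group. The *support* of $\chi$ is the finite set of rational primes lying under primes $\mathfrak p$ of $K$ with $v_{\mathfrak p}\circ\chi\ne0$. It does not depend on the representative. Let $U_\pi$ be the group of arithmetic characters with support in $\pi$. If $v_{\mathfrak p}\circ\chi=0$, then $\chi_{\mathfrak p}$ denotes the residue field $k_{\mathfrak p}$ with $H$ acting through $\chi$.

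Let $V$ be a finite-dimensional representation over $\mathbb Q$ or $\mathbb Q_p$. By the Lie–Kolchin–Mal'cev theorem, a small $H$ acts triangularly over the algebraic closure. The diagonal characters are the *weights* of $V$.

The weights of a torsion-free module $A$ are those of $A\otimes\mathbb Q$; they are arithmetic. The divisible part of a Černikov $p$-module $A$ is $W/L$, where $L=\operatorname{Hom}(\mathbb Z_{p^\infty},A)$ and $W=L\otimes\mathbb Q$. The weights of $A$ are those of $W$.

We attach three families of characters to $G$. The structural facts used are recalled in §2.

1. For small $H$, the group $\bar H$ has a finite series of normal subgroups with torsion-free abelian factors $B_i$. Let $\Phi=(\phi_1,\dots,\phi_h)$ list the weights of $B=\bigoplus B_i$, so that $h$ is the Hirsch length. Put $\Phi^{[b]}=\{\phi_{i_1}\cdots\phi_{i_b}:i_1<\dots<i_b\}$, with $\Phi^{[0]}=\{1\}$ and $\Phi^{[-1]}=\emptyset$.

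2. The group $T/O_{p'}(T)$ is Černikov, and its divisible part $D_p$ is a $p$-group. Let $\Delta_p$ be the set of weights of $D_p$. Let $\Delta_p^a$ be the set of products of $a$ of them, repetitions allowed, with $\Delta_p^0=\{1\}$.

3. Let $\Gamma^a$ be the set of arithmetic characters having a representative $\chi:H\to K^\times$ such that $\chi_{\mathfrak p}$ is a composition factor of the $H$-module $H_a(T_H,k_{\mathfrak p})$ for infinitely many $\mathfrak p$. Always $\Gamma^0=\{1\}$. If $T$ is Černikov, then $\Gamma^a=\emptyset$ for $a>0$.

Finally, put
$$\Sigma_p^n=\bigcup_{2a+b=n}\Delta_p^a\,\Phi^{[b]},\qquad 
\Omega^n=\Phi^{[n-1]}\ \cup\ \bigcup_p\{\chi\in\Sigma^n_p:\chi\text{ arithmetic}\}\ \cup\bigcup_{a+b=n}\Gamma^a\,\Phi^{[b]}.$$

### 1.3 New results

**Theorem 1.** *Let $G$ be any virtually solvable group of finite rank, and let $n\ge0$.*

(a) *Let $A$ be a torsion-free module. If no weight of $A$ lies in $\Omega^n$, then $H^n(G,A)$ is finite. If no inverse of a weight lies in $\Omega^{n+1}$, then $H_n(G,A)$ is finite.*

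(b) *Let $A$ be a Černikov $p$-module. If no weight of $A$ lies in the finite set $\Phi^{[n]}\cup\Sigma_p^{n+1}$, then $H^n(G,A)$ is finite. If no inverse of a weight lies in $\Sigma_p^n$, then $H_n(G,A)$ is finite. If $p\notin\operatorname{spec}G$, then $H^n(G,A)$ is always Černikov.*

(c) *The set $\Omega^n$ is finite if $T$ is Černikov or $G\in\mathcal U$. If $G\in\mathcal U$, then all $\Omega^n$ and $\Sigma_p^n$ lie in $U_{\operatorname{spec}G}$.*

For $\pi=\operatorname{spec}G$, the hypotheses on $A$ in (A$_\pi$), and in (B) at primes of $\pi$, forbid every weight in $U_\pi$ (Lemma 4.3). That group is infinite whenever $G$ virtually maps onto $\mathbb Z$. So Theorem 1 contains both of Lorensen's theorems and strengthens them even on $\mathcal U$. For virtually torsion-free $G$, the sets $\Omega^n$ together contain at most $2^h$ characters.

Let $\rho_0(G)$ be the union of the supports of the arithmetic characters in $\Phi$ and in all the sets $\Delta_p^a$. Let $\gamma(G)$ be the union of the supports of the members of all $\Gamma^a$. Define $\tilde\Gamma^a$ and $\tilde\gamma(G)$ in the same way as $\Gamma^a$ and $\gamma(G)$, with $[H,H]$ in place of $T_H$.

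**Theorem 2.** *There is a set of primes $\rho(G)$ such that (A$_\pi$) holds if and only if $\pi\supseteq\rho(G)$. The homological and cohomological halves of (A$_\pi$) are equivalent. Moreover:*

(a) *If $T$ is Černikov, for instance if $G$ is minimax, then $\rho(G)=\rho_0(G)$, and this set is finite.*

(b) *If $G$ has finite Prüfer rank, then $\rho(G)=\rho_0(G)\cup\gamma(G)$.*

(c) *In general, $\rho(G)=\rho_0(G)\cup\tilde\gamma(G)\subseteq\rho_0(G)\cup\gamma(G)$.*

All groups in $\mathcal U$ have finite Prüfer rank. The equality in (c) is less informative than (a) and (b), and I do not know whether the inclusion in (c) can be strict.

**Theorem 3.** *Let $\pi=\operatorname{spec}G$. The following are equivalent.*

(i) *$G$ satisfies (B).*

(ii) *$H^1(G,A)$ is torsion for every module $A$ as in (B).*

(iii) *$\Delta_p\subseteq U_\pi$ for every prime $p$.*

*If these hold and the module $A$ in (B) is a $\pi$-group, then all $H^n(G,A)$ and $H_n(G,A)$ are finite. The conditions hold whenever $G$ has no quasicyclic subgroup. A solvable minimax group satisfies them if and only if it lies in $\mathcal U$.*

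In §8 we show that the classes defined by (A$_{\operatorname{spec}G}$) and (B) are incomparable, and that their intersection is strictly larger than $\mathcal U$.

The use of Pontryagin duality follows [Lo]. The passage from composition factors to submodules through the vanishing of extension groups follows [KL1]. The group $U_\pi$ is a character version of the $\pi$-integrality of [KL2].

## 2. Preliminaries

**Structure.** A virtually solvable group of finite rank whose largest normal torsion subgroup is finite is virtually torsion-free. Its Fitting subgroup is nilpotent, with finitely generated, virtually abelian quotient [LR, §5.2], [KL1, Proposition 1.2].

Hence for small $H$ the group $\bar H$ is *good*: it has a torsion-free nilpotent normal subgroup $N$ with $\bar H/N$ torsion-free abelian. The upper central series of $N$ supplies the series in §1.2. By the Schreier refinement theorem, $\Phi$ can be computed from any finite series of normal subgroups with abelian factors, after tensoring the factors with $\mathbb Q$. In particular it is independent of all choices.

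A locally finite, locally solvable group $X$ whose $p$-subgroups are Černikov has $X/O_{p'}(X)$ Černikov [KW, Theorem 3.17]. Applying this to the solvable radical of $T$ justifies the definition of $D_p$. Let $R$ be the preimage of $D_p$ in $T$. Then $T/R$ is finite, so $G/R$ is virtually torsion-free. Since $D_p$ is divisible, we obtain:

> **(2.1)** For small $H$, the group $T_H$ lies in $R$ and maps onto $D_p$ with kernel a $p'$-group.

Also, $D_p$ embeds in $G$. To see this, take an ascending chain of finite subgroups of $R$ whose images exhaust $D_p$, and take the union of nested Sylow $p$-subgroups.

**Standard homological facts.** Write $X^\vee=\operatorname{Hom}(X,\mathbb Q/\mathbb Z)$, so that $H_n(G,X)^\vee=H^n(G,X^\vee)$. If $A$ is a Černikov $p$-module with divisible part $W/L$, then $A^\vee\otimes\mathbb Q$ is the dual space $W^*$. So weights are additive in short exact sequences.

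We use three facts about an abelian group $Z$; see [Br, V.6] for the two homology computations.

- If $Z$ is torsion-free, then $H_i(Z,\mathbb Z)=\wedge^iZ$ and $\operatorname{Ext}(Z,\mathbb Z_p)=0$.
- $H_*(Z,\mathbb F_p)$ is the tensor product of the exterior algebra on $Z/pZ$, in degree 1, and the divided power algebra on $Z[p]$, in degree 2. This is natural for odd $p$.
- If $Z\cong\mathbb Z_{p^\infty}^d$, then $H^*(Z,\mathbb Z_p)$ is the symmetric algebra on $H^2(Z,\mathbb Z_p)=Z^\vee$.

**Simple modules.** Let $V$ be a finite-dimensional representation over $k=\mathbb Q$ or $\mathbb Q_p$. For small $H$, the group $[H,H]$ acts unipotently on $V$, and hence trivially on each composition factor of $V|_H$. Therefore:

> **(2.2)** For small $H$, each composition factor of $V|_H$ is a finite extension field $F$ of $k$ on which $H$ acts through some $\chi:H\to F^\times$, with $F=k[\chi(H)]$. We denote it by $F(\chi)$. Its weights are the Galois conjugates of $\chi$. If they are arithmetic, then $\chi(H)$ lies in a number field.

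**Lemma 2.1.** *Let $M$ be a torsion-free module.*

(a) *If $M$ is $\pi$-spectral, its weights lie in $U_\pi$. In particular, $\Phi\subseteq U_{\operatorname{spec}G}$.*

(b) *The weights of a Černikov $p$-module that is a section of $M$ are weights of $M$.*

(c) *Suppose $H$ acts triangularly on $M\otimes K$, with diagonal characters $\chi_i$ that are units at $\mathfrak p\mid p$. If $Z$ is a $\mathbb ZH$-section of $M$ with $pZ=0$, then the composition factors of $Z\otimes k_{\mathfrak p}$ are among the $(\chi_i)_{\mathfrak p}$.*

*Proof.* (a) $M$ is $\pi$-spectral exactly when $M\otimes\mathbb Z_{(q)}$ is finitely generated over $\mathbb Z_{(q)}$ for all $q\notin\pi$. In that case the eigenvalues of every $g$ and $g^{-1}$ are integral over $\mathbb Z_{(q)}$.

(b) We may assume the section $C$ is a quotient. Then $C^\vee$ embeds in $\operatorname{Hom}(M,\mathbb Q_p/\mathbb Z_p)$. This is a quotient of $\operatorname{Hom}(M,\mathbb Q_p)$, because $\operatorname{Ext}(M,\mathbb Z_p)=0$. Now tensor with $\mathbb Q$.

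(c) Let $\mathcal O$ be the valuation ring of $\mathfrak p$, and let $I_i$ be the kernel of $\chi_i:\mathcal OH\to\mathcal O$. A product of the ideals $I_i$ kills $M\otimes\mathcal O$. So each simple section of $M\otimes\mathcal O$ is killed by some $I_i$. Finally, $Z\otimes k_{\mathfrak p}$ is a section of $M\otimes\mathcal O$. ∎

## 3. Vanishing over fields

Sections of $G$ have finite cohomology groups with finite coefficients [Ro]. Let $L$ be a $\mathbb Z_pG$-module that is free of finite rank over $\mathbb Z_p$. By the Mittag-Leffler condition, $H^n(G,L)=\varprojlim H^n(G,L/p^jL)$, which is a profinite $\mathbb Z_p$-module. Its reduction modulo $p$ embeds in the finite group $H^n(G,L/pL)$. So $H^n(G,L)$ is finitely generated over $\mathbb Z_p$. The same then holds for every $L$ that is finitely generated over $\mathbb Z_p$.

Call a $\mathbb Q_pG$-module $W$ *bounded* if $W=L\otimes\mathbb Q$ for such an $L$, and put
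$$\mathcal H^n(G,W)=H^n(G,L)\otimes\mathbb Q .$$
Thus $H^n(G,L)$ is finite if and only if $\mathcal H^n(G,W)=0$.

This is the cohomology of the complex of bounded cochains, as studied in [FF]. It is independent of $L$, has long exact sequences, and restricts injectively to finite-index subgroups. Tensoring the Lyndon–Hochschild–Serre (LHS) spectral sequence for $L$ with $\mathbb Q$ gives an LHS spectral sequence for $\mathcal H$, by the finite generation just proved.

**Lemma 3.1.** *Let $1=N_0\le\dots\le N_r=N$ be normal subgroups of a group $H$, with abelian factors $Z_i$ of finite rank. Let $M$ be a finite-dimensional $kH$-module, where $k$ is any field. Counted with multiplicity, the composition factors of the $H$-module $H^n(N,M)$ are among those of*
$$\bigoplus_{n_1+\dots+n_r=n}H^{n_1}(Z_1,k)\otimes\dots\otimes H^{n_r}(Z_r,k)\otimes M .$$
*The same holds for $\mathcal H$ if $k=\mathbb Q_p$ and $M$ is bounded.*

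*Proof.* Let $r=1$. By the long exact sequence we may assume $M$ is simple. If $N$ acts trivially, then $H^n(N,M)=H^n(N,k)\otimes M$.

Otherwise, by Clifford's theorem, $M$ is a direct sum of nontrivial simple $kN$-modules. On each summand, $z-1$ is an automorphism for some $z\in N$. It induces zero on cohomology, so the cohomology vanishes.

The general case follows by induction from the $H$-equivariant LHS spectral sequence for $N_{r-1}\lhd N$. The proof for $\mathcal H$ is identical. ∎

**Proposition 3.2.**

(a) *Let $\bar H$ be good and let $M$ be a finite-dimensional $k\bar H$-module. Suppose that $H^n(\bar H,M)\neq0$, or that $M$ is bounded and $\mathcal H^n(\bar H,M)\ne0$. Then the trivial module is a composition factor of $\operatorname{Hom}(\wedge^nB,M)$.*

(b) *Let $G_1$ have finite index in $G$, and let $V$ be a finite-dimensional representation of $G_1$ over $\mathbb Q$ or $\mathbb Q_p$. If $H^n(G_1,V)\ne0$, then $V$ has a weight in $\Phi^{[n]}$.*

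(c) *If $W$ is bounded and $\mathcal H^n(G,W)\ne0$, then $W$ has a weight in $\Sigma_p^n$.*

(d) *If $W$ is bounded and $p\notin\operatorname{spec}G$, then $\mathcal H^*(G,W)\to H^*(G,W)$ is bijective.*

*Proof.* (a) We have $H^j(B_i,k)=\operatorname{Hom}(\wedge^jB_i,k)$ and
$$\mathcal H^j(B_i,\mathbb Q_p)=\operatorname{Hom}(\wedge^jB_i,\mathbb Z_p)\otimes\mathbb Q\ \subseteq\ \operatorname{Hom}(\wedge^jB_i,\mathbb Q_p).\tag{3.1}$$
Apply Lemma 3.1 with $N=\bar H$, and recall that a group acts trivially on its own cohomology.

(b) Restriction to a small $H$ is injective. Since $T_H$ is locally finite, $H^j(T_H,V)=H_j(T_H,V^*)^*=0$ for $j>0$. So $H^n(H,V)=H^n(\bar H,V^{T_H})$, and (a) applies.

(c) Write $D_p=W_p/L_p$ as in §1.2. Let $H$ be small, and let $W$ be any bounded $\mathbb Q_p\bar H$-module. By (2.1), $H^*(T_H,\mathbb Z_p)=H^*(D_p,\mathbb Z_p)$. So the LHS spectral sequence converging to $\mathcal H^*(H,W)$ has zero odd rows, and
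$$E_2^{b,2a}=\mathcal H^b\big(\bar H,\operatorname{Hom}(\operatorname{Sym}^aW_p,W)\big).\tag{3.2}$$
By (a), this term vanishes unless $W$ has a weight in $\Delta_p^a\Phi^{[b]}$.

Since $GL_d(\mathbb Z_p)$ is virtually torsion-free, $T_H$ acts trivially on a given bounded $G$-module for small $H$. Injectivity of restriction now gives (c).

(d) Here $B_i\otimes\mathbb Z_{(p)}$ is finitely generated, so (3.1) is an equality. The proof of Lemma 3.1 and the five lemma show that the comparison map is bijective for $B_i$ with any bounded coefficients. Comparing LHS spectral sequences gives the same for $\bar H$.

For small normal $H$, the group $T_H$ is a $p'$-group acting trivially on $W$, so the map is bijective for $H$. Take $G/H$-invariants. ∎

## 4. From composition factors to quotients

**Lemma 4.1.** *Let $S_0$ be a composition factor of a module $M$ of finite length $\ell$. There are composition factors $S_1,\dots,S_m$, with $0\le m<\ell$, such that $\operatorname{Ext}^1(S_{i+1},S_i)\neq0$ for $i<m$ and $S_m$ is a quotient of $M$.*

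*Proof.* Some quotient $M'$ of $M$ fits into an exact sequence $0\to S_0\to M'\to M''\to0$. If this splits, take $m=0$. Otherwise $\operatorname{Ext}^1(S_1,S_0)\ne0$ for some composition factor $S_1$ of $M''$. Apply induction to $M''$. ∎

Let $k=\mathbb Q$ or $\mathbb Q_p$. Call a set $Y$ of $\bar k$-valued characters *saturated* if it is invariant under $\operatorname{Gal}(\bar k/k)$ and under multiplication by each $\phi_i^{\pm1}$.

**Lemma 4.2.** *Suppose a finite-dimensional $kG$-module $V$ has a weight in a saturated set $Y$. Then for small $H$, the module $V|_H$ has a simple quotient and a simple submodule all of whose weights lie in $Y$.*

*Proof.* By (2.2), each composition factor has all or none of its weights in $Y$. Suppose $\operatorname{Ext}^1_{kH}(S',S)=H^1(H,\operatorname{Hom}(S',S))$ is nonzero. By Proposition 3.2(b), some weight of $S$ is a weight of $S'$ times some $\phi_i$. So Lemma 4.1 gives the quotient. For the submodule, apply this to $V^*$ and $Y^{-1}$. ∎

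**Lemma 4.3.** *Suppose $\Phi\subseteq U_\pi$.*

(a) *A torsion-free module $A$ has no nonzero $\pi$-spectral submodule if and only if it has no weight in $U_\pi$.*

(b) *Let $p\in\pi$. A Černikov $p$-module $A$ has no infinite submodule that is a quotient of a $\pi$-spectral torsion-free module if and only if it has no weight in $U_\pi$.*

*The "if" directions hold without the assumptions on $\Phi$ and $p$.*

*Proof.* The "if" directions follow from Lemma 2.1(a) and (b). For the converses, suppose $A$ has a weight in the saturated set $U_\pi$. Let $V=A\otimes\mathbb Q$ in case (a). In case (b) let $V=W$, where $W/L$ is the divisible part of $A$.

By Lemma 4.2 and (2.2), $V|_H$ contains some $F(\chi)$ with $\chi(H)\subseteq\mathcal O_K[\pi^{-1}]$ for a number field $K$. Take $0\ne v\in F(\chi)$. Then $\mathbb ZHv$ is $\pi$-spectral of finite rank. So is $\mathbb ZGv$, which is a finite sum of translates of it.

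In case (a), choose $v\in A$. In case (b), the module $\mathbb Z[1/p]Gv$ is also $\pi$-spectral of finite rank, and its image in $W/L$ is infinite. ∎

The next lemma is the source of the converse statements.

**Lemma 4.4.** *Let $Y$ be a saturated set of $\overline{\mathbb Q}_p$-valued characters that meets some $\Delta_p^a$, and take the least such $a$. For small $H$ there is a bounded module $S=F(\chi)$, as in (2.2), with all its weights in $Y$ and $\mathcal H^{2a}(H,S)\ne0$.*

*Proof.* By Lemma 4.2, $\operatorname{Sym}^aW_p$ has a simple $H$-quotient $S$ with all its weights in $Y$. It is bounded, and $T_H$ acts trivially on it by (2.1).

Consider (3.2) with $W=S$. If $E_2^{b,2a'}\neq0$, then $Y$ meets $\Delta_p^{a'}\Phi^{[b]}$, and hence meets $\Delta_p^{a'}$. So all rows below row $2a$ vanish, and
$$\mathcal H^{2a}(H,S)=E_2^{0,2a}=\operatorname{Hom}_H(\operatorname{Sym}^aW_p,S)\ne0.\qquad∎$$

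## 5. Behaviour at almost all primes

Let $J^n$ be the set of arithmetic characters having a representative $\chi:H\to K^\times$ with $H^n(H,\chi_{\mathfrak p})\ne0$ for infinitely many $\mathfrak p$. This property persists when $K$ is enlarged. By transfer, it also persists when $H$ is replaced by a finite-index subgroup.

**Lemma 5.1.**

(a) $J^n\subseteq\bigcup_{a+b=n}\Gamma^a\Phi^{[b]}$.

(b) *Suppose $G$ has finite Prüfer rank, and $\Phi$ and all $J^n$ lie in $U_\pi$. Then all $\Gamma^a$ lie in $U_\pi$.*

(c) $\bigcup_nJ^n=\bigcup_a\tilde\Gamma^a$.

*Proof.* Call $\chi:H\to K^\times$ *prepared* if $\chi(T_H)=1$, the group $\bar H$ is good, and $\bar H$ acts triangularly on $B\otimes K$. We then regard the $\phi_i$ as homomorphisms $\bar H\to K^\times$. There is an LHS spectral sequence
$$E_2^{b,a}=H^b\big(\bar H,\operatorname{Hom}(H_a(T_H,k_{\mathfrak p}),\chi_{\mathfrak p})\big)\ \Rightarrow\ H^{a+b}(H,\chi_{\mathfrak p}).\tag{5.1}$$

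Discard the finitely many $\mathfrak p$ at which $\chi$ or some $\phi_i$ is not a unit. Suppose $E_2^{b,a}\ne0$. By Proposition 3.2(a) and Lemma 2.1(c), $(\chi\lambda^{-1})_{\mathfrak p}$ is a composition factor of $H_a(T_H,k_{\mathfrak p})$ for some $\lambda=\phi_{i_1}\cdots\phi_{i_b}$ with distinct indices. There are finitely many such $\lambda$. Hence:

> **(5.2)** If $E_2^{b,a}\neq0$ for infinitely many $\mathfrak p$, then $\chi\in\Gamma^a\Phi^{[b]}$.

(a) The group $\chi(H)$ is finitely generated, and so virtually torsion-free. Shrinking $H$ and enlarging $K$ therefore makes $\chi$ prepared. Apply (5.2).

(b) Suppose not. Take $a$ least such that $\Gamma^a\not\subseteq U_\pi$, and let $\chi:H\to K^\times$ witness this. The group $T_H$ acts trivially on its own homology. So $\chi|_{T_H}$ is congruent to $1$ modulo infinitely many primes, and is therefore trivial. Replace $H$ by the preimage of a small subgroup of $\bar H$, which leaves $T_H$ unchanged, and enlarge $K$. We may thus assume $\chi$ is prepared.

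The dimension of $H_a(T_H,k_{\mathfrak p})$ is bounded by a constant $d$ for almost all $\mathfrak p$. Indeed, transfer reduces this to a solvable subgroup of finite index in $T_H$. Apply Lemma 3.1 to its derived series. For each factor $Z$, the dimensions of $Z/pZ$ and $Z[p]$ are at most the Prüfer rank.

Let $S$ be a simple $k_{\mathfrak p}\bar H$-module with $\operatorname{Ext}^1(S,\psi_{\mathfrak p})\ne0$, where $\psi:\bar H\to K^\times$. Proposition 3.2(a) in degree 1 shows that $S\cong(\psi\phi_i^{-1})_{\mathfrak p}$ for some $i$. By Lemma 4.1, for infinitely many $\mathfrak p$ the module $H_a(T_H,k_{\mathfrak p})$ has a quotient $\psi_{\mathfrak p}$, where $\psi$ is $\chi$ times a product of fewer than $d$ factors $\phi_i^{-1}$. There are finitely many such $\psi$, so one of them works for infinitely many $\mathfrak p$. It lies outside $U_\pi$.

In the spectral sequence (5.1) for $\psi$, we have $E_2^{0,a}\neq0$ for infinitely many $\mathfrak p$. By (5.2) and the minimality of $a$, the finitely many targets of differentials from this term vanish for almost all $\mathfrak p$. So $\psi\in J^a$, a contradiction.

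(c) This is the usual relation between jump loci and Alexander invariants; compare [PS, Theorem 3.6]. Use the spectral sequence with
$$E_2^{b,a}=H^b\big(H_{\rm ab},\operatorname{Hom}(H_a([H,H],k_{\mathfrak p}),\chi_{\mathfrak p})\big).$$
By Lemma 3.1, row $a$ vanishes unless $\chi_{\mathfrak p}$ is a composition factor of $H_a([H,H],k_{\mathfrak p})$. If it is one, then it is also a quotient, because $H_{\rm ab}$ is abelian. In that case $E_2^{0,a}\ne0$.

So the least such $a$ is the least degree in which $H^*(H,\chi_{\mathfrak p})$ is nonzero. The pigeonhole principle gives (c). ∎

## 6. Proof of Theorem 1

For a torsion-free module $A$, put $\hat A_p=\varprojlim A/p^jA$. This is a free $\mathbb Z_p$-module of finite rank and a quotient of $A\otimes\mathbb Z_p$. So the weights of $\hat A_p\otimes\mathbb Q$ are weights of $A$. Let $\hat A_p^*=\operatorname{Hom}(A,\mathbb Z_p)$ be its $\mathbb Z_p$-dual.

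**Lemma 6.1.** *Let $G_1$ have finite index in $G$, and let $A$ be a torsion-free $G_1$-module. If no weight of $A$ lies in $\Phi^{[n-1]}\cup\Phi^{[n]}$, then*
$$H^n(G_1,A)\cong\prod_pH^n(G_1,\hat A_p).$$
*If no inverse of a weight lies in that set, then*
$$H_{n-1}(G_1,A)^\vee\cong\prod_pH^n(G_1,\hat A_p^*).$$

*Proof.* Put $V=A\otimes\mathbb Q$ and $\hat A=\prod_p\hat A_p$. Since $A/mA\cong\hat A/m\hat A$ for all $m\geq1$, we have $V/A\cong(\hat A\otimes\mathbb Q)/\hat A$. This gives an exact sequence
$$0\to A\to V\oplus\hat A\to\hat A\otimes\mathbb Q\to0 .$$
For the first assertion it suffices to show that $V$ and $\hat A\otimes\mathbb Q$ have no cohomology in degrees $n-1$ and $n$. By Proposition 3.2(b), this holds for $V$ and for each of its composition factors.

Now $\hat A\otimes\mathbb Q$ is a module over the finite-dimensional algebra $\mathbb QG_1/\operatorname{Ann}V$. So it has a finite filtration whose factors are direct sums $S^{(I)}$, with $S$ a composition factor of $V$. Each $S^{(I)}$ is a direct summand of the semisimple module $S^I$, and cohomology commutes with products. This proves the first assertion.

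Under the second hypothesis, $H_j(G_1,V)^*=H^j(G_1,V^*)=0$ for $j=n-1,n$. So $H_{n-1}(G_1,A)\cong H_n(G_1,V/A)$. Finally, $(V/A)^\vee=\prod_p\hat A_p^*$. ∎

**Proposition 6.2.** *If a torsion-free module $A$ has no weight in $\Phi^{[n-1]}$, in $J^n$, or in any $\Sigma_p^n$, then $H^n(G,A)$ is finite. If no inverse of a weight lies in these sets, then $H_{n-1}(G,A)$ is finite.*

*Proof.* Since $\Phi^{[n]}\subseteq\Sigma^n_p$, Lemma 6.1 applies. By Proposition 3.2(c), each $H^n(G,\hat A_p)$ is a finite $p$-group. It remains to show that almost all of them vanish.

Choose $H$ and $K$ so that $H$ acts triangularly on $A\otimes K$, with diagonal characters $\chi_i$. As $\chi_i\notin J^n$, we have $H^n(H,(\chi_i)_{\mathfrak p})=0$ for almost all $\mathfrak p$. By Lemma 2.1(c) and transfer, $H^n(G,A/pA)=0$ for almost all $p$. For these $p$, the finite $p$-group $H^n(G,\hat A_p)$ is $p$-divisible, and hence zero.

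For homology, argue in the same way with $\hat A_p^*$, whose reduction modulo $p$ is dual to $A/pA$. ∎

**Proof of Theorem 1(a).** Combine Proposition 6.2 with Lemma 5.1(a). ∎

**Proof of Theorem 1(b).** Finite modules have finite homology and cohomology, so we may assume $A=W/L$. There is an exact sequence
$$H^n(G,W)\to H^n(G,A)\to H^{n+1}(G,L).$$
The first assertion follows from Proposition 3.2(b) and (c). The second follows from Proposition 3.2(c), since $H_n(G,A)^\vee=H^n(G,A^\vee)$.

If $p\notin\operatorname{spec}G$, then Proposition 3.2(d) and the long exact sequence give $H^n(G,A)\otimes\mathbb Q=0$. So $H^n(G,A)$ is a $p$-group. Its subgroup killed by $p$ is a quotient of the finite group $H^n(G,A[p])$. Hence it is Černikov. (For minimax groups, the torsion statement in this last case is due to Robinson [Ro].) ∎

**Proof of Theorem 1(c).** If $T$ is Černikov, then almost all $\Delta_p$ are empty, as is $\Gamma^a$ for $a>0$. So $\Omega^n$ is finite.

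Let $G\in\mathcal U$ and $\pi=\operatorname{spec}G$. Let $P$ be the torsion subgroup of the nilpotent group $N$ in the definition of $\mathcal U$. Then $T/P$ is finite. The group $P$ has a $G$-invariant series whose abelian factors $Z_j$ are finite or are quotients of $\pi$-spectral torsion-free modules $M_j$. Let $\Psi$ be the finite set of weights of the $M_j$. By Lemma 2.1(a), $\Phi$ and $\Psi$ lie in $U_\pi$.

The module $D_p$ is isomorphic to the divisible part of the $p$-component of $P$. Intersecting with the series and applying Lemma 2.1(b), we get $\Delta_p\subseteq\Psi$ for every $p$.

Next, let $\chi:H\to K^\times$ witness membership in $\Gamma^a$. Enlarge $K$ and choose a finite-index subgroup $H_1\le H$ that acts triangularly on all $M_j\otimes K$. For almost all $\mathfrak p$, the module $H_a(T_H,k_{\mathfrak p})$ is a quotient of $H_a(P\cap H,k_{\mathfrak p})$.

Apply Lemma 3.1 to the induced series of $P\cap H$. For large $p$ the finite factors contribute nothing in positive degrees. For the other factors, use the description of $H_*(Z,\mathbb F_p)$ in §2 and Lemma 2.1(c). It follows that each $H_1$-composition factor of $H_a(T_H,k_{\mathfrak p})$ is the reduction of a product of at most $a$ diagonal characters of the $M_j$.

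So $\chi|_{H_1}$ is congruent to one such product modulo infinitely many primes, and therefore equals it. Thus all members of $\Omega^n$ and $\Sigma_p^n$ are products of at most $n$ members of $\Phi\cup\Psi$. ∎

## 7. Proofs of Theorems 2 and 3

Counterexamples may be constructed over any finite-index subgroup $H$. Indeed, induction to $G$ preserves homology and cohomology by Shapiro's lemma. It also preserves the property of having no weight in $U_\pi$, since the weights of the induced module are $G$-conjugates of the original weights. By the "if" directions of Lemma 4.3, a module with no weight in $U_\pi$ satisfies the hypothesis of (A$_\pi$) or (B), as appropriate.

### Proof of Theorem 2

Define $\rho(G)$ to be the union of $\rho_0(G)$ and the supports of all members of all $J^n$.

Suppose $\pi\supseteq\rho(G)$. Then $\Phi$, all $J^n$, and the arithmetic members of all $\Sigma_p^n$ lie in $U_\pi$. Lemma 4.3(a) and Proposition 6.2 give (A$_\pi$).

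Suppose $\pi\not\supseteq\rho(G)$. We construct torsion-free $H$-modules $A$ and $A'$, with no weights in $U_\pi$, such that $A$ has an infinite cohomology group and $A'$ has an infinite homology group. This shows that both halves of (A$_\pi$) fail. At least one of three cases occurs.

*Case 1: $\Phi\not\subseteq U_\pi$.* Take $\bar H$ good, with nilpotent normal subgroup $N$ and abelian quotient $Q$. The lower central factors of $N$ are quotients of tensor powers of $N_{\rm ab}$. So each nontrivial $\phi_i$ is a product of weights of $N_{\rm ab}\otimes\mathbb Q$, and one of these weights lies outside $U_\pi$.

Since $Q$ is abelian, $N_{\rm ab}\otimes\mathbb Q$ has a simple quotient $S$ with that weight. The weights of $S$ are Galois conjugate, so none lies in $U_\pi$. As $S$ is nontrivial, $H^*(Q,S)=0$. Therefore
$$H^1(H,S)\supseteq H^1(\bar H,S)=\operatorname{Hom}_Q(N_{\rm ab},S)\ne0 .$$
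Take $A=S$ and $A'=S^*$. Both $H^1(H,A)$ and $H_1(H,A')$ are nonzero rational vector spaces.

*Case 2: $\Phi\subseteq U_\pi$, and some $\Delta_p^a$ contains an arithmetic character outside $U_\pi$.* The set $Y$ of arithmetic characters outside $U_\pi$ is saturated. Lemma 4.4 gives $a\geq1$ and a bounded module $S=F(\chi)$, with weights in $Y$, such that $\mathcal H^{2a}(H,S)\ne0$.

The number field $K=\mathbb Q(\chi(H))$ is dense in $F$, and $\chi(H)\subseteq\mathcal O_F^\times$ by boundedness. Let $A$ and $A'$ be the ring $K\cap\mathcal O_F$, with $H$ acting through $\chi$ and $\chi^{-1}$ respectively. Their weights lie in $Y$, and
$$\hat A_p\otimes\mathbb Q\cong S\cong\operatorname{Hom}(A',\mathbb Z_p)\otimes\mathbb Q .$$
By Lemma 6.1, $H^{2a}(H,A)$ and $H_{2a-1}(H,A')$ are infinite.

*Case 3: some $J^n$ contains a character outside $U_\pi$.* Let $\chi:H\to K^\times$ be a witness, and let $m$ be the product of the primes in its support. Let $A$ and $A'$ be $\mathcal O_K[1/m]$, with $H$ acting through $\chi$ and $\chi^{-1}$ respectively.

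For almost all $\mathfrak p$, the module $\chi_{\mathfrak p}$ is a direct summand of $A/pA$, and its dual is a direct summand of $A'/pA'$. So $H^n(H,A/pA)$ and $H_n(H,A'/pA')$ are nonzero for infinitely many $p$. The long exact sequences for multiplication by $p$ show that $H^n(H,A)$ or $H^{n+1}(H,A)$ is infinite. Likewise $H_n(H,A')$ or $H_{n-1}(H,A')$ is infinite.

This proves the opening assertions of the theorem. Part (c) follows from Lemma 5.1(a) and (c). Part (b) then follows from Lemma 5.1(b) with $\pi=\rho(G)$.

If $T$ is Černikov, then $\gamma(G)=\emptyset$, so $\rho(G)=\rho_0(G)$. Only finitely many $\Delta_p$ are nonempty. For each of them, the arithmetic characters in the finitely generated abelian group $\langle\Delta_p\rangle$ form a finitely generated subgroup. Hence $\rho_0(G)$ is finite, which proves (a). ∎

### Proof of Theorem 3

Here $\pi=\operatorname{spec}G$, so $\Phi\subseteq U_\pi$.

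(iii)⇒(i). Splitting $A$ into its primary components, we may assume it is a $p$-group. If $p\notin\pi$, use the last assertion of Theorem 1(b). If $p\in\pi$, then $A$ has no weight in $U_\pi$ by Lemma 4.3(b), while every $\Sigma_p^n$ lies in $U_\pi$. Theorem 1(b) shows that all homology and cohomology groups are finite. This also proves the finiteness assertion of the theorem.

(i)⇒(ii) is immediate.

(ii)⇒(iii). Suppose $\Delta_p\not\subseteq U_\pi$. Apply Lemma 4.4 to the complement of $U_\pi$, for which $a=1$. We get $S=L\otimes\mathbb Q$, with $L$ free over $\mathbb Z_p$, having no weight in $U_\pi$ and with $H^2(H,L)$ not torsion. By Proposition 3.2(b), $H^*(H,S)=0$. So $H^1(H,S/L)\cong H^2(H,L)$ is not torsion. Inducing $S/L$ to $G$ contradicts (ii).

If $G$ has no quasicyclic subgroup, then every $D_p$ is trivial by §2, so (iii) holds.

Finally, let $G$ be solvable and minimax. If $G\in\mathcal U$, then (iii) holds by Theorem 1(c). Conversely, assume (iii). The finite residual of $G$ is the divisible part $D\cong\bigoplus_pD_p$ of $T$. By [KL2, Theorem 1.13 and Remark 1.14], $G\in\mathcal U$ provided that:

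1. every $g\in G$ satisfies, on $D$, an integer polynomial whose leading coefficient is a $\pi$-number; and
2. $G/\operatorname{Fitt}(G)$ is finitely generated.

By (iii), the eigenvalues of some power of $g$ on each $W_p$ are integral over $\mathbb Z[\pi^{-1}]$. Hence so are those of $g$. This gives condition 1.

For condition 2, take a small normal $H$ with $T_H=D$. The diagonal characters of $H$ on the $B_i$ and the $W_p$ take values in a number field, so they have finitely generated images. Let $N_0$ be their common kernel. Then $H/N_0$ is finitely generated. The group $N_0$ acts nilpotently on $D$ and on each $B_i$, so it is nilpotent. Thus $N_0\le\operatorname{Fitt}(H)\le\operatorname{Fitt}(G)$, and condition 2 follows. ∎

## 8. Examples

In the first four examples, $t$ generates an infinite cyclic group, and we name a character by its value on $t$.

**1. A gain inside $\mathcal U$.** Let $G=\mathbb Q\rtimes\langle t\rangle$, with $t$ acting by $2$. The spectrum contains every prime, so the earlier versions of (A$_\pi$) apply only to $A=0$. Here $\Phi=(1,2)$ and $\rho(G)=\{2\}$. By Theorem 1, a torsion-free module has finite cohomology in all degrees unless $t$ has an eigenvalue $\zeta$ or $2\zeta$ on it, with $\zeta$ a root of unity.

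**2. (A) without (B).** Let $\alpha\in\mathbb Z_p^\times$ be transcendental, and let $G=\mathbb Z_{p^\infty}\rtimes\langle t\rangle$ with $t$ acting by $\alpha$. Then $\rho(G)=\emptyset$, so (A$_\pi$) holds for every $\pi$. But (B) fails by Theorem 3.

**3. No bounded range of degrees detects (A).** Let $q\ne p$ be a prime and $m\geq1$. Let $G=\mathbb Z_{p^\infty}^2\rtimes\langle t\rangle$, with $t$ acting by $\operatorname{diag}(\alpha,q\alpha^{-m})$ and $\alpha$ as above. The product $\alpha^i(q\alpha^{-m})^j$ is arithmetic exactly when $i=mj$. So $\operatorname{spec}G=\{p\}$ and $\rho(G)=\{q\}$.

By Theorem 1, the cohomological conclusion of (A$_{\{p\}}$) holds in all degrees below $2m+2$. By Case 2 of §7, it fails in degree $2m+2$. In contrast, a failure of (B) is always visible in degree 1.

**4. (B) without (A).** Let $G=(\bigoplus_{p\text{ odd}}\mathbb Z/p)\rtimes\langle t\rangle$, with $t$ acting by $2$. The spectrum is empty and (B) holds. But $2\in\Gamma^1$, so (A$_\emptyset$) fails by Theorem 2(b). As $\rho_0(G)=\emptyset$, the term $\gamma(G)$ cannot be omitted.

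**5. Both properties outside $\mathcal U$.** Let $T$ be the restricted direct product of infinitely many nonabelian groups of orders $p_iq_i$, where all these primes are distinct. Let $G=T\times BS(1,2)$. Every $\Gamma^a$ lies in $\{1\}$, since $T_H\times(H\cap BS(1,2))$ acts trivially on the homology of $T_H$. So $\rho(G)=\{2\}=\operatorname{spec}G$, and both (A$_{\{2\}}$) and (B) hold. But $G\notin\mathcal U$, because $T$ is not virtually nilpotent.

## References

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[FF] F. Fournier-Facio, Normed amenability and bounded cohomology over non-Archimedean fields, arXiv:2011.04075.

[GLP] M. Golich, A. López Neumann and M. Pengitore, Rational cohomology and Zariski dense subgroups of solvable linear algebraic groups, arXiv:2409.09987.

[Ka] H. Kasuya, Central theorems for cohomologies of certain solvable groups, arXiv:1311.1310.

[KL1] P. H. Kropholler and K. Lorensen, The cohomology of virtually torsion-free solvable groups of finite rank, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1303.5005.

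[KL2] P. H. Kropholler and K. Lorensen, Virtually torsion-free covers of minimax groups, *Ann. Sci. Éc. Norm. Supér.* 53 (2020); arXiv:1510.07583.

[KW] O. H. Kegel and B. A. F. Wehrfritz, *Locally Finite Groups*, North-Holland, 1973.

[Lo] K. Lorensen, Torsion cohomology for solvable groups of finite rank, arXiv:1406.3731.

[LR] J. C. Lennox and D. J. S. Robinson, *The Theory of Infinite Soluble Groups*, Oxford, 2004.

[PS] S. Papadima and A. I. Suciu, Bieri–Neumann–Strebel–Renz invariants and homology jumping loci, arXiv:0812.2660.

[Ro] D. J. S. Robinson, On the cohomology of soluble groups of finite rank, *J. Pure Appl. Algebra* 6 (1975), 155–164.
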